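# A short self-contained proof of the local elliptic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alt and Krüger proved that the elliptic law holds in the bulk on all mesoscopic scales, with the optimal rate. Their proof imports two long results: a cumulant expansion for correlated Hermitian matrices, and a least singular value bound based on inverse Littlewood–Offord theory. We give a proof that uses neither. A telescoping sum of low-rank matrices replaces the first. An elementary lower bound on the maximum of the characteristic polynomial over a tiny disc replaces the second. The entries need not be identically distributed.

## 1. Introduction

### The theorem

Fix $\rho\in(-1,1)$ and $\kappa\in[0,1)$. Let $X=(x_{ij})$ be a complex $n\times n$ random matrix with eigenvalues $\lambda_1,\dots,\lambda_n$.

**Assumption (A).** The pairs $(x_{ij},x_{ji})$, $i<j$, and the diagonal entries are independent and centred. For every $p$ we have $(\mathbb E|x_{ij}|^p)^{1/p}\le C_pn^{-1/2}$. For $i\ne j$,
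$$\mathbb E|x_{ij}|^2=\frac1n,\qquad \mathbb E\,x_{ij}x_{ji}=\frac\rho n,\qquad |\mathbb E\,x_{ij}\bar x_{ji}|\le\frac\kappa n .$$

Put
$$E_\delta=\Big\{x+\mathrm iy:\ \frac{x^2}{(1+\rho)^2}+\frac{y^2}{(1-\rho)^2}\le1-\delta\Big\},\qquad \sigma=\frac{\mathbf 1_{E_0}}{\pi(1-\rho^2)} .$$

**Theorem 1.** *Assume (A), and fix $\delta\in(0,1)$ and $D,\varepsilon,\nu>0$. There is $C$ such that, for all $n$ and all $F\in C^2(\mathbb C)$ supported in $E_\delta$ with $\|\Delta F\|_{L^2}\le n^D\|\Delta F\|_{L^1}$,*
$$\mathbb P\Big(\Big|\frac1n\sum_iF(\lambda_i)-\int F\sigma\,d^2z\Big|\le n^{-1+\varepsilon}\|\Delta F\|_{L^1}\Big)\ge1-Cn^{-\nu}.$$

This contains the main theorem of Alt and Krüger [AK, Theorem 2.1]. Their matrices have identically distributed pairs, with $n\mathbb E x_{ij}\bar x_{ji}=(2\mu-1)\rho$ for some $\mu\in[0,1]$. They therefore satisfy (A) with $\kappa=|\rho|$. Their test functions are
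$$F(z)=n^{2\alpha}f(n^\alpha(z-z_0)),\qquad 0<\alpha<\tfrac12,\quad z_0\in E_\delta,$$
where $f\in C^2$ is supported in a fixed disc and $\|\Delta f\|_{L^{2+a}}\le n^D\|\Delta f\|_{L^1}$ for a fixed $a>0$. For large $n$, such an $F$ is supported in $E_{\delta/2}$. By Hölder's inequality it satisfies our hypothesis with $D+1$ in place of $D$. Our error bound then equals theirs, $n^{-1+2\alpha+\varepsilon}\|\Delta f\|_{L^1}$. Bounded values of $n$ are absorbed into $C$.

### Previous work

The global elliptic law goes back to Girko [G]. It was proved under moment assumptions by Naumov [N] and by Nguyen and O'Rourke [NO]. Han and Song [HS] recently gave a second-moment proof for variance profiles, at the global scale and under density assumptions. Local circular laws were proved in [BYY, TV].

To my knowledge, [AK] is the simplest existing proof of the local elliptic law at full strength. It relies on the results of Erdős, Krüger and Schröder [EKS] for correlated matrices, and on the least singular value theorem of [NO].

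### What is new

We keep Girko's Hermitization and replace the other main steps.

| Step | In [AK] | Here |
|---|---|---|
| Optimal averaged error | Multivariate cumulant expansion [EKS] | A telescoping sum (Lemma 4) |
| Stability | Matrix Dyson equation on a stable subspace, with a rotation–inversion lemma | Monotonicity of one real function (Lemma 5) |
| Reaching small scales | Global law from [EKS], then a bootstrap in isotropic $L^p$ norms | An induction on one scalar (Lemma 6) |
| Smallest singular values | Inverse Littlewood–Offord theory [NO] | An elementary bound on a tiny disc (Section 4) |

The main simplification is Lemma 4. Estimates of this type are called fluctuation averaging [EYY, BK]. They are usually proved by high-moment expansions that start from an entrywise local law. Our proof needs no prior information on the resolvent except its trivial norm bound.

A reader who accepts [NO], as [AK] does, needs only Sections 2 and 3. Section 4 removes that citation too, and with it the need for identical distributions. We do not reprove the isotropic law or the eigenvector delocalisation of [AK]. Theorem 1 does not need them.

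Several ideas are borrowed.

- Telescoping over dyadic partitions comes from work on stable learning algorithms by Feldman and Vondrák [FV] and by Bousquet, Klochkov and Zhivotovskiy [BKZ].
- Descending through spectral scales in multiplicative steps appears in [CMS, BKY].
- Section 4 uses Odlyzko's subspace argument [O], the reduction to column distances [RV], and the bordering and decoupling of Costello, Tao and Vu [CTV].
- Sah, Sahasrabudhe and Sawhney [SSS] also pass from a partial product of singular values to the determinant by adding rows and columns.

### Conventions and classical tools

Throughout, $n$ is large and constants may depend on all fixed parameters. An event holds *with high probability* (whp) if its probability is at least $1-C_\nu n^{-\nu}$ for every $\nu$, uniformly in the remaining parameters. We write $Y\prec\Psi$ if $\|Y\|\le n^\varepsilon\Psi$ whp for every $\varepsilon>0$.

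We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm, and $\|Y\|_p=(\mathbb E\|Y\|^p)^{1/p}$. Singular values are ordered as $s_1\ge s_2\ge\cdots$.

Besides basic linear algebra and probability, we use the following classical facts.

- **Burkholder's inequality** [B], combined with Minkowski's inequality. For $p\ge2$ and martingale differences $d_j$ with values in $\mathbb C^{2\times2}$,
$$\Big\|\sum_jd_j\Big\|_p^2\le C_p\sum_j\|d_j\|_p^2.\tag{1}$$
- **Paley–Zygmund.** If $Y\ge0$, then $\mathbb P(Y>\frac12\mathbb EY)\ge(\mathbb EY)^2/(4\mathbb EY^2)$.
- **Bernstein's inequality.** On a closed disc of radius $r$, a polynomial $p$ of degree at most $n$ satisfies $\max|p'|\le(n/r)\max|p|$.
- **Interlacing.** If $M'$ is obtained from $M$ by deleting $j$ rows and $j$ columns, then $s_l(M')\ge s_{l+2j}(M)$.

## 2. Reduction to two determinant estimates

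For $z=x+\mathrm iy$ and $\eta\ge0$, define
$$L(z,\eta)=\frac1n\sum_l\log\big(s_l(X-z)^2+\eta^2\big),\qquad U(z)=\frac{x^2}{1+\rho}+\frac{y^2}{1-\rho}-1 .$$

**Proposition 2.** *Fix $K>0$. For $z\in E_\delta$, we have $L(z,n^{-K})-U(z)\prec1/n$.*

**Proposition 3.** *Fix $K>0$. For $|z_0|\le2$, whp*
$$\max_{|z-z_0|\le n^{-K}}L(z,0)\ \ge\ L(z_0,n^{-5})-\frac{C(\log n)^5}{n}.$$

**Proof of Theorem 1.** Let $h(z)=L(z,0)-U(z)$. We have $L(z,0)=\frac2n\sum_i\log|\lambda_i-z|$ and $\Delta U=4/(1-\rho^2)$. Green's formula therefore gives
$$\frac1n\sum_iF(\lambda_i)-\int F\sigma\,d^2z=\frac1{4\pi}\int h\,\Delta F\,d^2z.\tag{2}$$
Let $\Omega=\{z\in E_\delta:|h(z)|>2n^{\varepsilon-1}\}$. We claim that its area satisfies
$$\mathbb E|\Omega|\le C_Kn^{1-K}\qquad\text{for every }K>0.\tag{3}$$

If $|z'-z|\le n^{-K}$, then $\log(1+t)\le t$ gives
$$L(z',0)\le L(z,0)+\frac{e(z)}n,\qquad e(z)=2n^{-K}\sum_i\frac1{|\lambda_i-z|}.$$
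Also $L(z,0)\le L(z,n^{-5})$. The two propositions thus show that, for each fixed $z\in E_\delta$, whp
$$-n^{\varepsilon-1}-e(z)/n\le h(z)\le n^{\varepsilon-1}.$$
Deterministically, $\int_{E_\delta}e\,d^2z\le Cn^{1-K}$, so the set $\{z\in E_\delta:e(z)>1\}$ has area at most $Cn^{1-K}$. Fubini's theorem gives (3).

By (3) and Markov's inequality, $|\Omega|\le n^{-4D-8}$ whp. Moreover, whp all $|x_{ij}|\le1$. Then $\|X\|\le n$, and so $\|h\|_{L^4(E_\delta)}\le C\log n$. By Hölder's inequality,
$$\int|h\,\Delta F|\le2n^{\varepsilon-1}\|\Delta F\|_{L^1}+\|\Delta F\|_{L^2}\|h\|_{L^4(E_\delta)}|\Omega|^{1/4}\le3n^{\varepsilon-1}\|\Delta F\|_{L^1}.$$
Together with (2), this proves the theorem. ∎

**Remark.** For the matrices of [AK], Theorem 1.9 of [NO] states that for each $K$ there is $A>0$ with $\mathbb P(s_n(X-z)\le n^{-A})\le Cn^{-K}$, uniformly in $|z|\le2$. Outside this event, $0\le L(z,n^{-A-1})-L(z,0)\le n^{-2}$. With that citation, (3) follows from Proposition 2 alone.

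## 3. Proof of Proposition 2

### 3.1. The Schur complement formula

Fix $z=x+\mathrm iy\in E_\delta$ and $\eta>0$. We regard $2n\times2n$ matrices as $n\times n$ arrays of $2\times2$ blocks, and write $\langle A\rangle=\frac1n\sum_iA_{ii}\in\mathbb C^{2\times2}$. Let
$$H_{ij}=\begin{pmatrix}0&x_{ij}\\ \bar x_{ji}&0\end{pmatrix},\qquad Z=\begin{pmatrix}\mathrm i\eta&z\\ \bar z&\mathrm i\eta\end{pmatrix},\qquad G=(H-I_n\otimes Z)^{-1}.$$
After reordering coordinates, and with $M=X-z$,
$$G=\begin{pmatrix}-\mathrm i\eta&M\\ M^*&-\mathrm i\eta\end{pmatrix}^{-1}=\begin{pmatrix}\mathrm i\eta(MM^*+\eta^2)^{-1}&M(M^*M+\eta^2)^{-1}\\ (M^*M+\eta^2)^{-1}M^*&\mathrm i\eta(M^*M+\eta^2)^{-1}\end{pmatrix}.$$
Hence, for some random $b\in\mathbb C$,
$$\langle G\rangle=\begin{pmatrix}\mathrm iv&\bar b\\ b&\mathrm iv\end{pmatrix},\qquad v=\frac1n\sum_l\frac{\eta}{s_l(M)^2+\eta^2}=\frac12\partial_\eta L,\qquad\|G\|_{\rm HS}^2=\frac{2nv}\eta.\tag{4}$$

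For $i\ne k$ and a deterministic $2\times2$ matrix $a$, Assumption (A) gives
$$\mathbb E\,H_{ki}aH_{ik}=\frac1n\mathcal Sa,\qquad\mathcal Sa:=\begin{pmatrix}a_{22}&\rho a_{21}\\ \rho a_{12}&a_{11}\end{pmatrix}.$$
Put
$$t=v+\eta,\qquad w=z+\rho b,\qquad W=Z+\mathcal S\langle G\rangle=\begin{pmatrix}\mathrm it&w\\ \bar w&\mathrm it\end{pmatrix}.$$
Note that $\|W^{-1}\|\le1/t$.

For $B\subset[n]=\{1,\dots,n\}$, define $G^B$ by deleting the block rows and columns in $B$ from $H-I_n\otimes Z$, inverting, and padding with zeros. Thus $G^\emptyset=G$ and $G^{[n]}=0$. We have $\|G^B\|\le1/\eta$. By the block inversion formula,
$$\operatorname{rank}(G^B-G^{B'})\le2|B'\setminus B|,\qquad\|G^B-G^{B'}\|\le2/\eta\qquad(B\subset B').\tag{5}$$

Set $q_k(A)=\sum_{i,j}H_{ki}A_{ij}H_{jk}-\mathcal S\langle A\rangle$, which is linear in $A$. The Schur complement formula reads
$$-G_{kk}^{-1}=W+R_k,\qquad R_k=q_k(G^{\{k\}})-H_{kk}+\mathcal S\langle G^{\{k\}}-G\rangle.\tag{6}$$

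### 3.2. The errors and their average

**Lemma 4.** *For all $\eta>0$,*
$$R_k\prec\sqrt{\frac t{n\eta}}+\frac1{n\eta},\qquad\qquad\frac1n\sum_kR_k\prec\frac{1+\eta}{n\eta}.$$

*Proof.* We start with the standard bound for quadratic forms. Let $\Xi_i$ be independent centred $2\times2$ matrices with $\|\Xi_i\|_p\le C_pn^{-1/2}$ for all $p$. For deterministic blocks $A_{ij}$, the form $Q=\sum_{i,j}\Xi_i^*A_{ij}\Xi_j$ satisfies
$$\|Q-\mathbb EQ\|_p\le C_pn^{-1}\|A\|_{\rm HS}.$$
Indeed, apply (1) once to the centred diagonal terms. Apply it twice to $\sum_j\big(\sum_{i<j}\Xi_i^*A_{ij}\big)\Xi_j$, first in $j$ and then in $i$. The terms with $i>j$ are treated in the same way.

Now suppose that $A$ depends only on $(x_{ij})_{i,j\notin B}$ and vanishes on the block rows and columns in $B$. The blocks $H_{ik}$ with $i\notin B$ and $k\in B$ are independent of each other and of $A$. The sum $\sum_{k\in B}q_k(A)$ is a centred quadratic form in these blocks, and its coefficient matrix is the direct sum of $|B|$ copies of $A$. So, conditionally on $A$,
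$$\Big\|\sum_{k\in B}q_k(A)\Big\|_p\le\frac{C_p\sqrt{|B|}}n\,\|A\|_{\rm HS}.\tag{7}$$

For the first claim, take $B=\{k\}$ and $A=G^{\{k\}}$, and use Markov's inequality conditionally on $A$. By (4) and (5), $\|A\|_{\rm HS}\le\sqrt{2nv/\eta}+3/\eta$. By (5), the last term of $R_k$ is $O(1/(n\eta))$. Finally, $H_{kk}\prec n^{-1/2}\le\sqrt{t/(n\eta)}$.

For the second claim, split $[n]$ into two parts whose sizes differ by at most one, and repeat until only singletons remain. This gives a tree of sets, of depth at most $\lceil\log_2n\rceil$. Write $B^+$ for the parent of a node $B\ne[n]$, so that $|B^+\setminus B|\le2|B|$. Since $G^{[n]}=0$, telescoping along the path from $\{k\}$ to the root gives
$$\sum_kq_k(G^{\{k\}})=\sum_{B\ne[n]}\ \sum_{k\in B}q_k\big(G^B-G^{B^+}\big),$$
where $B$ runs over the nodes.

By (5), $\|G^B-G^{B^+}\|_{\rm HS}\le4\sqrt{|B|}/\eta$. By (7), the inner sum therefore has $L^p$ norm at most $C_p|B|/(n\eta)$. The nodes at any one depth are disjoint, so
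$$\Big\|\sum_kq_k(G^{\{k\}})\Big\|_p\le\frac{C_p\log n}{\eta}.$$
Also $\|\sum_kH_{kk}\|_p\le C_p$ by (1). Divide by $n$ and use Markov's inequality. ∎

### 3.3. A monotone scalar equation

For $0<u\le1$, the real-linear equation $\bar\beta+u(z+\rho\beta)=0$ has the unique solution
$$\beta(u)=-\frac{ux}{1+\rho u}+\mathrm i\,\frac{uy}{1-\rho u}.$$
Define
$$\psi(u)=-(z+\rho\beta(u))\beta(u)=\frac{|\beta(u)|^2}u=\frac{ux^2}{(1+\rho u)^2}+\frac{uy^2}{(1-\rho u)^2}.$$
The derivative of $u/(1\pm\rho u)^2$ is $(1\mp\rho u)/(1\pm\rho u)^3>0$. Hence $\psi$ is nondecreasing, and $0\le\psi\le\psi(1)\le1-\delta$. It follows that
$$\phi(s)=s(s+\eta)+\psi\Big(\frac s{s+\eta}\Big),\qquad s>0,$$
increases from $0$ to $\infty$, with $\phi'(s)\ge2s+\eta$.

Let $v_*=v_*(\eta)$ be the solution of $\phi(v_*)=1$. It is smooth in $\eta$ by the implicit function theorem. Since $\delta\le v_*(v_*+\eta)\le1$,
$$v_*+\eta\ge\sqrt\delta,\qquad v_*\le\min(1,1/\eta).\tag{8}$$

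**Lemma 5.** *If $t\ge\sqrt\delta/4$ and $\|1+W\langle G\rangle\|\le\theta\le1$, then $|v-v_*|\le C\theta$.*

*Proof.* The first row of $1+W\langle G\rangle$ gives
$$|1-tv+(z+\rho b)b|\le\theta,\qquad|t\bar b+v(z+\rho b)|\le\theta.$$
Put $u=v/t$. Dividing the second inequality by $t$ and taking real and imaginary parts gives $b=\beta(u)+O(\theta)$. Since $\beta$ is bounded, the first inequality becomes $|1-\phi(v)|\le C\theta$. On the other hand, monotonicity of $\psi$ and (8) give
$$|\phi(v)-\phi(v_*)|\ge|v-v_*|(v+v_*+\eta)\ge\sqrt\delta\,|v-v_*|.\qquad∎$$

### 3.4. The local law for $v$

**Lemma 6.** *For all $\eta>0$, we have $v-v_*\prec1/(n\eta)$.*

*Proof.* Fix a small $\varepsilon>0$ and put $\eta_0=n^{2\varepsilon-1}$. First let $\eta\ge\eta_0$, and put $\theta=n^\varepsilon/(n\eta)\le n^{-\varepsilon}$. By Lemma 4, whp
$$\max_k\|R_k\|\le\sqrt{t\theta}+\theta,\qquad\Big\|\frac1n\sum_kR_k\Big\|\le(1+\eta)\theta.\tag{9}$$

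Suppose that (9) holds and that $t\ge\sqrt\delta/4$. Then $\|R_kW^{-1}\|\le C\sqrt\theta$, so (6) gives
$$-WG_{kk}=(1+R_kW^{-1})^{-1}=1-R_kW^{-1}+O(\theta).$$
Average over $k$. Since $1+\eta\le Ct$, we obtain $1+W\langle G\rangle=O(\theta)$. Lemma 5 and (8) now show that, on the event (9),
$$t\ge\sqrt\delta/4\quad\Longrightarrow\quad|v-v_*|\le C\theta\quad\Longrightarrow\quad t\ge\sqrt\delta/2.\tag{10}$$

By (4), $t(\eta)/\eta$ is decreasing, so $t(\eta/2)\ge t(\eta)/2$. Let $j\ge0$ be the least integer with $2^j\eta\ge1$. Whp, (9) holds at all the $O(\log n)$ scales $2^j\eta,\dots,2\eta,\eta$. At the first scale, $t\ge1$. The conclusion of (10) at one scale implies its hypothesis at the next. Hence $|v-v_*|\le C\theta$ at scale $\eta$.

For $\eta<\eta_0$, use that $\eta v(\eta)$ is nondecreasing. Whp $\eta v(\eta)\le\eta_0v(\eta_0)\le2\eta_0$, and $\eta v_*(\eta)\le\eta_0$ by (8). Thus $|v-v_*|\le2n^{2\varepsilon}/(n\eta)$. ∎

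### 3.5. Integrating in $\eta$

The function $2v_*$ has an explicit primitive. Let
$$\mathcal F(\eta,v,b)=\log\big((v+\eta)^2+|z+\rho b|^2\big)-v^2+\rho\operatorname{Re}(b^2).$$
Put $u=v_*/(v_*+\eta)$, $\beta=\beta(u)$ and $L_*(\eta)=\mathcal F(\eta,v_*,\beta)$. At this point the argument of the logarithm equals $\phi(v_*)/u=1/u$. Therefore, with $\partial_b$ the Wirtinger derivative,
$$\partial_v\mathcal F=2u(v_*+\eta)-2v_*=0,\qquad\partial_b\mathcal F=\rho\big(u\,\overline{(z+\rho\beta)}+\beta\big)=0,\qquad\partial_\eta\mathcal F=2v_*.$$
As $\mathcal F$ is real, it follows that $L_*'=2v_*$.

As $\eta\downarrow0$, (8) gives $u\to1$, and so $v_*^2\to1-\psi(1)$. Hence
$$L_*(0+)=-1+\psi(1)+\rho\operatorname{Re}(\beta(1)^2)=U(z).$$
Since $v_*\le1$, we get $|L_*(\eta)-U(z)|\le2\eta$.

At $\eta=n$, (8) gives $L_*(n)=2\log n+O(n^{-2})$. Also
$$0\le L(z,n)-2\log n\le n^{-3}\|X-z\|_{\rm HS}^2\prec n^{-2}.$$

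Since $\eta|v-v_*|\le1$ always, Lemma 6 implies $\|v-v_*\|_p\le C_{p,\varepsilon}n^\varepsilon/(n\eta)$ for all $p$ and $\varepsilon$. By Minkowski's and Markov's inequalities,
$$\int_{n^{-K}}^n|v-v_*|\,d\eta\prec\frac1n.$$
As $\partial_\eta(L-L_*)=2(v-v_*)$, we conclude that
$$L(z,n^{-K})-U(z)\prec\frac1n+n^{-K}.$$
This proves Proposition 2 for $K\ge1$. For $K<1$ its bound must be read with the extra term $n^{-K}$; the proposition is used only with $K=5$, or with $K=A+1$ in the Remark. ∎

## 4. Proof of Proposition 3

This section is independent of Section 3. Put
$$m=\lceil(\log n)^2\rceil,\qquad r=n^{-K},\qquad\gamma=n^{-(K+9)m},\qquad\mathbb D=\{z:|z-z_0|\le r\}.$$
An event of probability at least $1-Ce^{-cm}$ holds whp. For a scalar or vector polynomial $V$, let $\|V\|_{\mathbb D}$ be the largest modulus of any of its coordinates on $\mathbb D$. Let $X_d$ be the upper left $d\times d$ corner of $X$.

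We start from a large minor of $X_{n-m}-z$ and add the last $m$ rows and columns one at a time. At a single point $z$, elementary anti-concentration bounds the probability that a step fails only by a constant. But we only need success somewhere in $\mathbb D$. We show that $m$ suitably chosen points impose $m$ linearly independent constraints, which reduces the failure probability to $e^{-cm}$.

### 4.1. Anti-concentration

**Lemma 7.** *Let $\omega_1,\dots,\omega_N\in\mathbb C^2$, with $N\le n$, be off-diagonal pairs $(x_{ij},x_{ji})$ belonging to distinct sets $\{i,j\}$. Let $T\omega=\sum_iT_i\omega_i$ be a deterministic linear map with $s_k(T)\ge\tau>0$. There is a set $J\subset[N]$, depending only on $T$, $k$ and $\tau$, such that $|J|\le k$ and*
$$\sup_y\ \mathbb P\Big(\Big\|\sum_{i\in J}T_i\omega_i-y\Big\|\le\tau n^{-2}\Big)\le e^{-ck}.$$
*The same bound holds for the full sum $T\omega$.*

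*Proof.* For a unit vector $\alpha\in\mathbb C^2$, the variable $\zeta=\sqrt n\,\alpha^{\mathsf T}\omega_i$ is centred. It has variance at least $1-\kappa$ and bounded fourth moment. Paley–Zygmund, applied to $|\zeta-y|^2$, gives
$$\mathbb P(|\zeta-y|\le c)\le1-c\qquad\text{for all }y\in\mathbb C.\tag{11}$$

There is a $k$-dimensional space of vectors $u$ with $\|u^*T\|\ge\tau\|u\|$. For $l=1,\dots,\lceil k/2\rceil$, choose a unit vector $u_l$ in this space orthogonal to the ranges of $T_{i_1},\dots,T_{i_{l-1}}$. This is possible because $2(l-1)<k$. Then choose $i_l$ with $\|u_l^*T_{i_l}\|\ge\tau/\sqrt n$. The indices $i_l$ are distinct, and we let $J$ be the set of them.

Reveal the $\omega_{i_l}$ in decreasing order of $l$. The $u_l$-component of $\sum_{i\in J}T_i\omega_i-y$ does not involve $\omega_{i_1},\dots,\omega_{i_{l-1}}$, so it is determined once $\omega_{i_l}$ is revealed. By (11), its modulus is at most $c\tau/n$ with conditional probability at most $1-c$. Multiplying these bounds proves the first claim. For the full sum, condition on the pairs outside $J$. ∎

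### 4.2. Two nondegeneracy properties

For a polynomial $p$, let $|p|_1$ be the sum of the moduli of its coefficients. For a $d\times d$ matrix $Y$ and $I\subset[d]$, let $Y_I$ be $Y$ with the rows and columns in $I$ deleted. For $i\in I$, let $y_i$ be the $i$-th column of $Y$ with the rows in $I$ deleted.

Call $Y$ *good* if it has the following two properties.

**(a)** $\|Y\|\le n$, and $s_{d-m}(Y-\lambda)\ge n^{-4}(1+|\lambda|)$ for every $\lambda\in\mathbb C$.

**(b)** Whenever $1\le|I|\le3m$ and $(p_i)_{i\in I}$ are polynomials of degree less than $m$,
$$\Big\|\sum_{i\in I}p_i(Y_I)y_i\Big\|\ge n^{-5m}\max_i|p_i|_1.$$

**Lemma 8.** *For $n-m\le d\le n$, both $X_d$ and $X_d^{\mathsf T}$ are good whp.*

*Proof.* Since $X^{\mathsf T}$ also satisfies (A), it suffices to treat $Y=X_d$. As before, $\|Y\|\le n$ whp.

(a) Fix $\lambda$ and consider the first $d-m$ columns of $Y-\lambda$. After deleting row $i$, column $i$ is independent of the other columns, whose span has codimension at least $m$. Apply Lemma 7 to the projection onto the orthogonal complement of that span. It shows that whp each of the $d-m$ columns is at distance at least $n^{-2}$ from the span of the others.

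Every unit vector has a coordinate of modulus at least $n^{-1/2}$, so this gives $s_{d-m}(Y-\lambda)\ge n^{-5/2}$. A union bound over an $n^{-3}$-net proves (a) for $|\lambda|\le2n$. For $|\lambda|>2n$, all singular values are at least $|\lambda|/2$.

(b) Fix $I$ and condition on $Y_I$. By (a) and interlacing, we may assume that every $Y_I-\lambda$ expands lengths by at least $n^{-4}(1+|\lambda|)$ on some subspace of codimension at most $4m$.

Let $p(\zeta)=c_0\prod_l(\zeta-\zeta_l)$ have degree less than $m$ and $|p|_1=1$. Then $|c_0|\prod_l(1+|\zeta_l|)\ge1$. Under composition, expansion factors multiply and codimensions at most add. So $p(Y_I)$ expands lengths by at least $n^{-4m}$ on a subspace of codimension at most $4m^2$. In particular, $s_{\lceil n/2\rceil}(p(Y_I))\ge n^{-4m}$.

The vectors $y_i$, $i\in I$, are independent of each other and of $Y_I$. Fix a tuple with $\max_i|p_i|_1=1$. Apply Lemma 7 to a column $y_i$ with $|p_i|_1=1$, conditionally on the others. This gives
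$$\mathbb P\Big(\Big\|\sum_ip_i(Y_I)y_i\Big\|\le n^{-4m-2}\Big)\le e^{-cn}.$$
The normalised tuples form a unit sphere in a normed space of real dimension at most $6m^2$. They have an $n^{-6m}$-net of size $e^{O(m^3\log n)}=e^{o(n)}$. There are also only $e^{o(n)}$ sets $I$, so we may take a union bound over both.

When $\|Y\|\le n$, the sum is $3mn^m$-Lipschitz in the tuple. Since $n^{-4m-2}-3mn^{-5m}\ge n^{-5m}$, property (b) follows. ∎

The next lemma is deterministic. It produces the independent constraints.

**Lemma 9.** *Let $Y$ be good and $|I|\le2m$. Let $V:\mathbb C\to\mathbb C^d$ be a polynomial of degree at most $n$ such that $(Y-z)V(z)$ is supported in $I$ for every $z$. Then there are $z_1,\dots,z_m\in\mathbb D$ such that the matrix with columns $V(z_j)|_{I^c}$ has $s_m\ge\gamma\|V\|_{\mathbb D}$.*

*Proof.* Normalise so that $\|V\|_{\mathbb D}=\|V_{i_0}\|_{\mathbb D}=1$. Add $i_0$ to $I$; this only strengthens the conclusion. By Bernstein's inequality, $|V_{i_0}|\ge1/2$ on a segment in $\mathbb D$ of length $r/(2n)$. Choose $z_1,\dots,z_m$ on this segment, at mutual distances at least $r/n^2$.

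The support hypothesis says that
$$(Y_I-z_j)V(z_j)|_{I^c}=-\sum_{i\in I}V_i(z_j)y_i.$$
Put $Q(\zeta)=\prod_j(\zeta-z_j)$ and $Q_j(\zeta)=Q(\zeta)/(\zeta-z_j)$. For a unit vector $(c_j)\in\mathbb C^m$, we obtain
$$Q(Y_I)\sum_jc_jV(z_j)|_{I^c}=-\sum_{i\in I}p_i(Y_I)y_i,\qquad p_i=\sum_jc_jV_i(z_j)Q_j.$$
Choose $j$ with $|c_j|\ge m^{-1/2}$. Since $|z_j|\le3$,
$$3^m|p_{i_0}|_1\ge|p_{i_0}(z_j)|=|c_jV_{i_0}(z_j)Q_j(z_j)|\ge\frac{(r/n^2)^m}{2\sqrt m}.$$
Property (b) and the bound $\|Q(Y_I)\|\le(n+3)^m$ now give
$$\Big\|\sum_jc_jV(z_j)|_{I^c}\Big\|\ge\frac{n^{-(K+7)m}}{2\sqrt m\,(3n+9)^m}\ge\gamma.\qquad∎$$

### 4.3. Adding one row and one column

For $n-m\le d\le n$, let $\Phi_d$ be the largest value of $\|\cdot\|_{\mathbb D}$ among the minors of order $2d-n$ of $X_d-z$. In particular, $\Phi_n=\max_{\mathbb D}|\det(X-z)|$.

**Lemma 10.** *For $n-m\le d<n$, whp $\Phi_{d+1}\ge\gamma^3\Phi_d$.*

*Proof.* Condition on $Y=X_d$. We may assume that $Y$ and $Y^{\mathsf T}$ are good and that $\Phi=\Phi_d>0$.

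Enlarge a submatrix attaining $\Phi$ by one further row and one further column of $Y-z$. Call the result $M(z)$, with row set $S$ and column set $S'$. Each of these sets omits $n-d-1<m$ elements of $[d]$.

Let $P(z)$ be the adjugate of $M(z)$, placed in rows $S'$ and columns $S$ of a $d\times d$ zero matrix. Some entry of $P$, say in row $i$, has $\|\cdot\|_{\mathbb D}=\Phi$. By the adjugate identity, for every vector $w$,
$$\operatorname{supp}\big((Y-z)P(z)w\big)\subset S^c\cup\operatorname{supp}w,\qquad\operatorname{supp}\big((Y^{\mathsf T}-z)P(z)^{\mathsf T}w\big)\subset(S')^c\cup\operatorname{supp}w.\tag{12}$$

Put $a_l=x_{d+1,l}$ and $b_l=x_{l,d+1}$ for $l\le d$. Bordering $M$ by the new row and column gives the minor
$$\chi(z)=(x_{d+1,d+1}-z)\det M(z)-a^{\mathsf T}P(z)b.$$
Its order is $2(d+1)-n$, so $\Phi_{d+1}\ge\|\chi\|_{\mathbb D}$. We bound this quadratic expression by two linear steps.

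*Step 1.* By (12), Lemma 9 applies to $Y^{\mathsf T}$ and $V=P^{\mathsf T}e_i$. It gives points $z_j\in\mathbb D$ for which the map $b\mapsto\big((P(z_j)b)_i\big)_{j\le m}$ has $s_m\ge\gamma\Phi$. Let $J$ be the set that Lemma 7 provides for this map. It depends only on $Y$, and $|J|\le m$.

Resample the pairs $(a_l,b_l)$, $l\in J$, independently, and denote the results by $a',b',\chi'$. The vector $w=b-b'$ is supported in $J$. By Lemma 7, with probability at least $1-e^{-cm}$,
$$\|Pw\|_{\mathbb D}\ge\gamma\Phi n^{-3}.\tag{13}$$

*Step 2.* Condition on the pairs in $J$ and on their copies, and assume (13). Then
$$\chi'-\chi=\sum_{l\notin J}\Big[(Pw)_l\,a_l+\big(P^{\mathsf T}(a-a')\big)_l\,b_l\Big]+\text{a fixed polynomial}.$$
This is affine in the remaining pairs. By (12), Lemma 9 applies to $Y$, $V=Pw$ and $I=S^c\cup J$. Evaluate $\chi'-\chi$ at the $m$ points it provides.

The linear part of the resulting map has $s_m\ge\gamma^2\Phi n^{-3}$, because this already holds for its restriction to the variables $a_l$, $l\notin I$. By Lemma 7, with conditional probability at least $1-e^{-cm}$,
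$$\|\chi'-\chi\|_{\mathbb D}\ge\gamma^2\Phi n^{-6}\ge2\gamma^3\Phi.$$

Finally, $\chi$ and $\chi'$ are independent and identically distributed given the variables that were not resampled. By Cauchy–Schwarz and the two steps,
$$\mathbb P\big(\|\chi\|_{\mathbb D}<\gamma^3\Phi\big)^2\le\mathbb P\big(\|\chi\|_{\mathbb D}<\gamma^3\Phi,\ \|\chi'\|_{\mathbb D}<\gamma^3\Phi\big)\le2e^{-cm}.\qquad∎$$

### 4.4. Conclusion

By Lemmas 8 and 10, whp $X$ and $X_{n-m}$ are good and $\Phi_n\ge\gamma^{3m}\Phi_{n-m}$. Put $\hat s_l=\max(s_l(X-z_0),n^{-4})$.

The matrix $X_{n-m}-z_0$ has at most $n^{2m}$ minors of order $n-2m$. By the Cauchy–Binet formula, the sum of their squared moduli is at least $\prod_{l\le n-2m}s_l(X_{n-m}-z_0)^2$. Interlacing and property (a) therefore give
$$\Phi_{n-m}\ge n^{-m}\prod_{l\le n-2m}s_l(X_{n-m}-z_0)\ge n^{-m}\prod_{l>2m}\hat s_l\ge n^{-m}(n+2)^{-2m}\prod_{l=1}^n\hat s_l.$$
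Since $m^2\log n=O((\log n)^5)$, it follows that
$$\max_{\mathbb D}|\det(X-z)|^2\ge e^{-C(\log n)^5}\prod_l\hat s_l^{\,2}.$$
On the other hand,
$$e^{nL(z_0,n^{-5})}=\prod_l\big(s_l(X-z_0)^2+n^{-10}\big)\le(1+n^{-2})^n\prod_l\hat s_l^{\,2}.$$
Taking logarithms proves Proposition 3, and completes the proof of Theorem 1. ∎
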